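\documentclass[aps,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Black holes surrounded by Einstein clusters:\\
dipole instability and the maximal mass of the dark matter halo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which black holes surrounded by an Einstein cluster are stable against radial and polar dipole perturbations. The dark matter is treated as collisionless particles, in full general relativity and for an arbitrary mass profile $m(r)$. Exponential growth is absent in these two sectors if and only if the halo obeys the known radial condition $r\geq 6m$ together with the density bound $4\pi\rho\leq 6m^2/[r^3(r+2m)]$. Where the density bound fails, we construct growing solutions from data supported in an arbitrarily thin shell and find their growth rate in closed form. It follows that the total mass of a stable system is at most $3\sqrt3$ times the black hole mass, and that the halo enlarges the shadow by at most a factor $(4/3)^{3/4}$. We construct the asymptotically flat solution that saturates both bounds. Every cluster with a flat rotation curve is unstable, and so is the equation of state $P_t=\omega\rho$ for every $\omega>0$. For the isothermal halo proposed for Sgr A$^\star$, the $e$-folding time is about $320$ years at radii crossed by the S2 star. At leading order in short radial wavelength, the higher multipoles give no further condition.
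\end{abstract}
\maketitle

\section{Introduction}

The black hole at the center of our galaxy is now probed both by its shadow \cite{EHT} and by the stars that orbit it \cite{GRAVITY}. It is expected to sit inside a dark matter halo, so one would like to have solutions of the Einstein equations that contain both objects. Such a solution can describe a galaxy only if it survives small disturbances.

The most widely used construction is the Einstein cluster \cite{Einstein}, in which particles move on circular geodesics of all orientations. It was proposed as a model of dark matter by Lake \cite{Lake} and by B\"ohmer and Harko \cite{BH}, and Cardoso et al.\ \cite{Cardoso} used it to place a black hole in a Hernquist halo. Our starting point is the work of Jusufi \cite{Jusufi}, who built asymptotically flat solutions with a flat rotation curve from the equation of state $P_t=\omega\rho$. From the rotation curve, the energy conditions, the shadow and the S2 orbit, he found the black hole solution viable for $\omega\lesssim10^{-7}$. Later solutions have an inner edge, which can be placed so that the dominant energy condition holds \cite{Shen} and each single orbit is stable \cite{Maeda,Toshmatov}. Refs.\ \cite{Maeda,Toshmatov} leave open the stability of the halo as a whole.

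Several things are known about that question. Radial stability requires $r\geq6m(r)$ \cite{Gilbert,Radial}. B\"ohmer and Harko concluded that the clusters are also stable against non-radial perturbations, on the basis of a Newtonian fluid calculation for the quadrupole. Relativistic polar perturbations have been studied with prescribed sound speeds \cite{CardosoPRL}, and the kinetic theory of circular orbits has been developed in Newtonian gravity \cite{FP,Tacu}. Two works come closest to ours. Tremaine \cite{Tremaine} found a neutral lopsided mode in Newtonian spherical clusters around a point mass. He remarked that weak relativistic precession should favor instability, while dominant relativistic precession should favor stability. Very recently Pal \cite{Pal} obtained the axial response of an Einstein cluster from the Vlasov equation. In a quasistatic approximation with frozen coefficients, he found an indication of an $\ell=2$ instability in a narrow layer where the precession changes sign, and he noted that the full problem remained unsolved. One boundary of his layer coincides with the threshold found below.

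In this work we solve the polar dipole problem with no approximation beyond linearization. This is possible because a dipole does not radiate and because, in the frame of the black hole, each shell responds only to the matter inside it. We obtain a necessary and sufficient condition for every mass profile, the exact growth rate when the condition fails, and the heaviest halo that satisfies it.

Section II derives the perturbation equations and Section III finds their growth rate. Section IV gives the mass bound and the solution that attains it. Sections V, VI and VII apply the results to the flat rotation curve, the shadow and the region of the S2 orbit, and we conclude in Section VIII. We use geometrized units.

\section{A black hole surrounded by a perturbed Einstein cluster}

The unperturbed cluster has $T^\mu{}_\nu={\rm diag}(-\rho,0,P_t,P_t)$ and
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{g}+r^2d\sigma^2,\qquad g=1-\frac{2m(r)}{r},
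\end{equation}
where $d\sigma^2$ is the metric of the unit sphere. We abbreviate
\begin{equation}
N=\sqrt f,\qquad w=r-2m,\qquad x=\frac mr,\qquad \epsilon=\frac{rm'}{m},
\end{equation}
so that $m'=x\epsilon$ and $rx'=x(\epsilon-1)$. The field equations \cite{Cardoso} give
\begin{equation}
m'=4\pi r^2\rho,\qquad \frac{N'}{N}=\frac xw,\qquad
\frac{g'}{2g}=\frac{x-m'}{w},\qquad P_t=\frac{\rho v^2}{2}.
\label{bg}
\end{equation}
The speed, Lorentz factor, angular velocity, specific energy and specific angular momentum of the particles are
\begin{equation}
v^2=\frac xg,\qquad \gamma^2=\frac{g}{1-3x},\qquad
\Omega=\frac{Nv}{r},\qquad E=N\gamma,\qquad L=\gamma rv .
\end{equation}
We perturb the cluster by displacing its particles in phase space. They then follow geodesics of the perturbed metric, so no equation of state has to be assumed.

\subsection{Field equations}

Let $\bm n$ be the position on the unit sphere, $\bm z$ a fixed unit vector, and $Y=\bm z\cdot\bm n$. A polar dipole perturbation can always be brought to the form \cite{Zerilli,CT}
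\begin{equation}
ds^2=-f(1+2AY)dt^2+\frac{1+2BY}{g}\,(dr+CY\,dt)^2+r^2d\sigma^2,
\label{pert}
\end{equation}
where $A,B,C$ depend on $t$ and $r$. In a Schwarzschild region this perturbation is pure gauge \cite{Zerilli}. If the halo has an inner edge, we can therefore set $A=B=C=0$ inside the edge without loss of generality. This choice is the frame of the black hole.

More generally, we consider perturbations that vanish inside some radius $r_1$. We assume that for $r\geq r_1$ the profile is smooth, with $m'\geq0$ and $0<3m<r$. Nothing will depend on what lies inside $r_1$.

The slices of constant $t$ have the metric $u^2dr^2+r^2d\sigma^2$ with $u=(1+BY)/\sqrt g$. Their curvature is
\begin{equation}
{}^{(3)}\!R=\frac{2}{r^2}\left[\Big(r-\frac{r}{u^2}\Big)'-\frac{\nabla^2u}{u}\right],\qquad
{}^{(3)}G^r{}_r=\frac{u^{-2}-1}{r^2},\qquad
{}^{(3)}\!R_{ra}=\frac{\partial_au}{ru},
\end{equation}
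where $a$ is an angular index and $\nabla^2$ acts on the unit sphere, so that $\nabla^2Y=-2Y$. Their extrinsic curvature is
\begin{equation}
K^r{}_r=-\Big(\dot B-C'+\frac{g'C}{2g}\Big)\frac YN,\qquad
K^\theta{}_\theta=K^\phi{}_\phi=\frac{CY}{Nr},\qquad
K_{ra}=\frac{C\,\partial_aY}{2Ng}.
\end{equation}
Observers normal to the slices measure the energy density $\rho+\delta\rho\,Y$, the momentum density $j_r=JY$, $j_a=J_\perp\partial_aY$, and the shear stress $S_{ra}=S\,\partial_aY$. The radial stress is quadratic in the radial momenta and vanishes at first order. The three constraints and the $rr$ and $ra$ Einstein equations then read
\begin{align}
(wB)'+B&=4\pi r^2\delta\rho,\label{E1}\\
\dot B+\frac{1-2m'}{2w}\,C&=-4\pi NrJ,\label{E2}\\
\dot B-\frac{C'}{2}-\frac{m'}{2w}\,C&=8\pi NJ_\perp,\label{E3}\\
wA'-A-B+\frac{r\dot C}{f}&=0,\label{E4}\\
-wA'+(1-3x)A+(1-x)B-\frac{r\dot C}{2f}&=8\pi wS.\label{E5}
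\end{align}
For a dipole, the only other equation is the angular trace. Subtracting (\ref{E3}) from (\ref{E2}), and adding (\ref{E4}) to twice (\ref{E5}), removes the time derivatives:
\begin{align}
C'+\frac{1-m'}{w}\,C&=-8\pi N(rJ+2J_\perp),\label{E6}\\
wA'-(1-6x)A-gB&=-16\pi wS.\label{E7}
\end{align}

\subsection{Motion of the particles}

A particle of unit mass and radial momentum $p$ has the Hamiltonian
\begin{equation}
H=N(1+AY)\sqrt{1+g(1-2BY)p^2+L^2/r^2}-CYp .
\end{equation}
In the background, at $p=0$, we have $r\,\partial_r\ln H=x/g-L^2/(r^2+L^2)$. On a circular orbit the derivatives of $H$ are
\begin{equation}
H_L=\Omega,\quad LH_{LL}=\frac{\Omega}{\gamma^2},\quad
H_{rL}=-\frac{2\Omega}{\gamma^2r},\quad H_{pp}=\frac{Ng}{\gamma},\quad
H_{rr}=\frac{Ex(1-6x+\epsilon)}{w^2}.
\end{equation}
They give the familiar epicyclic frequency, $\kappa^2=H_{pp}H_{rr}=\Omega^2(1-6x+\epsilon)$.

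We attach an orthonormal frame to each particle, with $\bm e_1=\bm n$, $\bm e_2$ along the tangential motion and $\bm e_3$ along the angular momentum, and we put $y_i=\bm z\cdot\bm e_i$. To first order the angular equations of motion are
\begin{equation}
\frac{d\bm e_1}{dt}=H_L\bm e_2,\qquad
\frac{d(L\bm e_3)}{dt}=-EA\,(y_2\bm e_3-y_3\bm e_2).
\end{equation}
The frame thus rotates with the angular velocity $H_L\bm e_3-(EA/L)y_3\bm e_1$.

From now on $r$, $\bm e_i$ and $y_i$ refer to the unperturbed orbit. We write the perturbation of the orbit as
\begin{equation}
\delta r=\xi,\quad p=\frac{\gamma P}{Ng},\quad \delta L=L\lambda,\quad
\delta\bm e_i=\bm\Theta\times\bm e_i,\quad
\bm\Theta=\alpha y_3\bm e_1+\beta y_3\bm e_2+\zeta\bm e_3 .
\end{equation}
For a polar dipole, symmetry under rotations and reflections requires that $\alpha$ and $\beta$ depend only on $(t,r)$, and that each of $\xi,P,\lambda,\zeta$ has the form $F=F_1(t,r)y_1+F_2(t,r)y_2$. The time derivative of such a quantity along the orbit is
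\begin{equation}
DF=(\dot F_1-\Omega F_2)\,y_1+(\dot F_2+\Omega F_1)\,y_2 .
\end{equation}
Linearizing Hamilton's equations, with $d\bm\Theta/dt=\delta(H_L)\bm e_3-(EA/L)y_3\bm e_1$ and $E/L=\Omega/v^2$, we find
\begin{equation}
\begin{aligned}
D\xi&=P-Cy_1, &
DP&=-\kappa^2\xi+2\Omega^2(r-3m)\lambda-fgA'y_1,\\
D\lambda&=-\frac{\Omega A}{v^2}\,y_2, &
D\zeta&=\frac{\Omega}{\gamma^2}\Big(\lambda-\frac{2\xi}{r}\Big)+\Omega Ay_1,\\
\dot\alpha&=\Omega\beta-\frac{\Omega A}{v^2},\qquad &
\dot\beta&=-\Omega\alpha .
\end{aligned}
\label{geo}
\end{equation}

The rest mass in a shell $dr$ is $m'dr/(\gamma\sqrt g)$. The frames are uniformly distributed, so $y_iy_j$ averages to $\delta_{ij}/3$. To compute the sources, we integrate the energy density against $\chi(r)Y$ and the momentum density against $\chi(r)\nabla^aY$, where $\chi$ is a test function and the volume element is $ur^2dr\,d^2n$. These integrals equal the sums of $\gamma\chi y_1$ and of $L\chi y_2$ over the rest mass. We vary them using
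\begin{equation}
\delta\gamma=\gamma v^2\Big(\lambda-\frac\xi r\Big),\qquad
\delta y_1=\zeta y_2-\beta y_3^2,\qquad
\delta y_2=\alpha y_3^2-\zeta y_1,
\end{equation}
and integrate the term $\chi'\xi$ by parts. Since $\int Y^2d^2n=4\pi/3$ and $\int|\nabla Y|^2d^2n=8\pi/3$, the result is
\begin{align}
4\pi r^2\delta\rho&=-\sqrt g\Big(\frac{m'\xi_1}{\sqrt g}\Big)'
+m'\Big[v^2\Big(\lambda_1-\frac{\xi_1}{r}\Big)+\zeta_2-\beta-B\Big],\label{S1}\\
8\pi r^2J_\perp&=-\sqrt g\Big(\frac{m'rv\,\xi_2}{\sqrt g}\Big)'
+m'rv\,(\lambda_2+\alpha-\zeta_1).\label{S2}
\end{align}
In the same way, the sums of $p\chi y_1$ and $pL\chi y_2/\gamma$ give
\begin{equation}
4\pi r^2J=\frac{m'P_1}{Ng},\qquad 8\pi r^2S=\frac{m'rvP_2}{Ng}.
\label{S3}
\end{equation}

\subsection{The closed system}

The radial derivatives of $\xi$ in the sources are absorbed by setting
\begin{equation}
B=\frac{b-m'\xi_1}{w},\qquad C=c+2\Omega m'\xi_2 .
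\label{BC}
\end{equation}
With the help of (\ref{bg}), Eqs.\ (\ref{E1}), (\ref{E6}) and (\ref{E7}) become
\begin{align}
b'+\frac{1+m'}{w}\,b&=m'\Big[\frac{\xi_1}{w}+v^2\lambda_1+\zeta_2-\beta\Big],\label{b}\\
c'+\frac{1-m'}{w}\,c&=2m'\Big[\frac{\Omega(1-6x+2m')\xi_2-P_1}{w}
+\Omega(\zeta_1-\lambda_2-\alpha)\Big],\label{c}\\
A'-\frac{1-6x}{w}\,A&=\frac{b-m'\xi_1}{rw}-\frac{2m'\Omega P_2}{fg},\label{A}
\end{align}
with $b=c=A=0$ at $r_1$. Let $X$ be the vector of the ten functions $\xi_{1,2}$, $P_{1,2}$, $\lambda_{1,2}$, $\zeta_{1,2}$, $\alpha$, $\beta$. The last three equations express $b$, $c$ and $A$ as integrals of $m'X$ over smaller radii. Inserting (\ref{BC}) for $C$ and (\ref{A}) for $A'$ into (\ref{geo}), we arrive at
\begin{equation}
\dot X(t,r)=\mathcal M(r)X(t,r)+\int_{r_1}^r\mathcal V(r,s)\,m'(s)X(t,s)\,ds,
\label{master}
\end{equation}
where $\mathcal M$ and $\mathcal V$ are smooth matrices. The right side is a bounded operator on $C^n[r_1,R]$ for every $n$ and $R$, so any initial data give a unique solution for all times. No derivative of $m'$ appears. A sharp edge is therefore covered as a limit of smooth profiles, with $b$, $c$ and $A$ continuous across it.

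We still have to show that a solution of (\ref{master}) satisfies all the Einstein equations. The tensor $\delta(G_{\mu\nu}-8\pi T_{\mu\nu})$ is divergence free, by the Bianchi identity and the geodesic equations (\ref{geo}). Its energy density vanishes by (\ref{E1}). Let $\hat J,\hat J_\perp$ be its momentum amplitudes, and let $\pi_r,\pi_s,\pi_t$ be its radial, shear and tangential stress amplitudes. Equations (\ref{E6}) and (\ref{E7}) state that
\begin{equation}
r\hat J+2\hat J_\perp=0,\qquad r\pi_r+4g\pi_s=0 .
\end{equation}
The time component of the divergence gives $(r^2f\sqrt g\,\hat J)'=2f\hat J_\perp/\sqrt g=-rf\hat J/\sqrt g$. Since $\hat J$ vanishes inside $r_1$, it vanishes everywhere, and so does $\hat J_\perp$. The spatial components are then
\begin{equation}
(r^2N\pi_r)'=2N(r\pi_t+\pi_s),\qquad
(r^2N\sqrt g\,\pi_s)'=-\frac{r^2N\pi_t}{\sqrt g}.
\end{equation}
Eliminating $\pi_s$ and $\pi_t$, we find that $Z=r^2N\pi_r$ obeys $Z'=(m'-3x)Z/w$. Hence $Z=0$ and all three stresses vanish. Thus (\ref{master}) is equivalent to the full linearized problem.

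As a check on the algebra, (\ref{E2}) and (\ref{E4}) take the form $c=-2\dot b$ and $\dot c=2\Omega^2(b+3wA)$. Both relations also follow directly by differentiating (\ref{b}) and (\ref{c}) in time and using (\ref{geo}).

\subsection{Radial perturbations}

The known radial criterion \cite{Gilbert,Radial} follows by the same method. Put $Y=1$ and $C=0$ in (\ref{pert}). The field equations are now $(wB)'=4\pi r^2\delta\rho$ and $wA'=B$. The quantity $\lambda$ is conserved, and (\ref{S1}) holds without the terms $\zeta_2-\beta$. Then $b=wB+m'\xi$ obeys $b'+m'b/w=m'v^2\lambda$ and does not depend on time. Since $fgm'/w^2=\epsilon\Omega^2$, the equation of motion becomes
\begin{equation}
\ddot\xi+(1-6x)\,\Omega^2\xi=\text{a function of $r$ alone}.
\label{radial}
\end{equation}
Radial perturbations therefore grow exponentially exactly when there is matter at $r<6m$. This condition is stronger than the single orbit condition $\kappa^2\geq0$. In particular, it excludes the halos of Ref.\ \cite{Maeda} whose edge lies inside six black hole masses.

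\section{The dipole instability}

\subsection{The growth rate}

The matrix $\mathcal M$ is obtained by dropping the undifferentiated $b$, $c$ and $A$ from (\ref{geo}), (\ref{BC}) and (\ref{A}). It is block triangular, and the blocks of $\lambda$, $\zeta$ and $(\alpha,\beta)$ have the eigenvalues $\pm i\Omega$. The remaining block is
\begin{equation}
\begin{aligned}
\dot\xi_1&=P_1+(1-2m')\Omega\xi_2,\qquad &
\dot P_1&=(1+2m')\Omega P_2-(\kappa^2-g\epsilon\Omega^2)\xi_1,\\
\dot\xi_2&=P_2-\Omega\xi_1, &
\dot P_2&=-\Omega P_1-\kappa^2\xi_2 .
\end{aligned}
\end{equation}
Eliminating $P_1$ and $P_2$ gives
\begin{equation}
\ddot\xi_1-2\Omega\dot\xi_2-6x\,\Omega^2\xi_1=0,\qquad
\ddot\xi_2+2\Omega\dot\xi_1+\Delta\,\Omega^2\xi_2=0,
\label{local}
\end{equation}
where
\begin{equation}
\Delta=\epsilon(1+2x)-6x .
\end{equation}
The eigenvalues of this block are $\eta\Omega$, with
\begin{equation}
\eta^4+(4+\Delta-6x)\,\eta^2-6x\Delta=0 .
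\end{equation}

Let $\Gamma(r)$ be the largest real part of an eigenvalue of $\mathcal M(r)$. If $x\leq1/6$ and $\Delta\leq0$, then $6x$ and $-\Delta$ both lie in $[0,1]$. It follows that $4+\Delta-6x\geq2\geq2\sqrt{-6x\Delta}$, so both roots $\eta^2$ are real and nonpositive, and $\Gamma=0$. If $\Delta>0$, the two roots $\eta^2$ have opposite signs and
\begin{equation}
\Gamma^2=\frac{\Omega^2}{2}\left[\sqrt{(4+\Delta-6x)^2+24x\Delta}-(4+\Delta-6x)\right]>0 .
\label{Gamma}
\end{equation}

The mechanism is easy to see in a weak field. The amplitude $\xi_1$ shifts a shell off center by giving its orbits aligned eccentricities, and in Newtonian gravity such a shift is neutral. Relativistic precession turns oppositely moving orbits in opposite directions, which produces $\xi_2$. This pattern carries no density at leading order and feels the retrograde precession due to the halo. When that precession dominates, $\xi_2$ feeds back into $\xi_1$ with the sign that increases the shift.

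We now prove that $\Gamma$ is the growth rate of the full equation (\ref{master}).

\subsection{No perturbation grows faster}

Fix a radius $R$, and let $\bar\Gamma$ exceed the maximum of $\Gamma$ over the support of $\rho$ in $[r_1,R]$. On this compact set we have $\|e^{t\mathcal M}\|\leq a_0e^{\bar\Gamma t}$ and $\|\mathcal Vm'\|\leq a_1$ for some constants $a_0,a_1$. We iterate Duhamel's formula for (\ref{master}). The $n$th term contains $n$ ordered time integrals and $n$ ordered radial integrals, so that
\begin{equation}
|X(t,r)|\leq a_0e^{\bar\Gamma t}\sum_{n\geq0}\frac{(a_0a_1Rt)^n}{(n!)^2}\,\max|X(0)|
\leq a_0\,e^{\bar\Gamma t+2\sqrt{a_0a_1Rt}}\,\max|X(0)| .
\label{upper}
\end{equation}
The same bound holds for $A$, $B$ and $C$, up to a constant factor. The exponential growth rate inside $R$ is therefore at most the maximum of $\Gamma$.

\subsection{Growing solutions}

Now let $r_1$ be any radius with $\Delta(r_1)>0$. Then $\rho>0$ on a short interval $I=[r_1,r_2]$. Let $X_*$ be a real eigenvector of $\mathcal M(r_1)$ with eigenvalue $\Gamma_1=\Gamma(r_1)$. Its component $\xi_2$ is nonzero, because otherwise the second equation of (\ref{local}) would force $\xi_1=0$ and then $X_*=0$. For any integer $q\geq4$, we choose initial data that are smooth for $r\geq r_1$, vanish outside $I$, and equal
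\begin{equation}
X(0,r)=(r-r_1)^qX_*
\end{equation}
just above $r_1$. The solution is then of class $C^{q-1}$ across $r_1$.

In (\ref{b}) and (\ref{c}), $\zeta_2$ appears only in the first equation and $\zeta_1$ only in the second. By adding smooth bumps to these two functions in the interior of $I$, we can arrange that $b=c=0$ at $r_2$ at the initial time. For $r\geq r_2$ we then have $B=C=0$, and $\dot B=0$ by (\ref{E2}). The initial spatial metric, extrinsic curvature and particle data are thus all unperturbed outside $I$, so the growth is not driven by anything coming from the horizon or from infinity.

The integral in (\ref{master}) raises the order of vanishing at $r_1$ by one. The solution therefore keeps vanishing to order $q$ there, and its $q$th derivative from the right obeys the local equation exactly:
\begin{equation}
\partial_r^qX(t,r_1)=q!\,e^{\Gamma_1t}X_* .
\label{jet}
\end{equation}

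To see that this growth is physical, consider the unit timelike eigenvector $U$ of the Einstein tensor in $I$. As a one-form it is
\begin{equation}
U=-N(1+AY)\,dt+\frac{JY}{\rho}\,dr+\frac{J_\perp}{\rho+P_t}\,dY .
\end{equation}
Its vorticity is
\begin{equation}
U\wedge dU=-fW\,dt\wedge dr\wedge dY,\qquad
W=\Big(\frac{J_\perp}{N(\rho+P_t)}\Big)'-\frac{J}{N\rho}.
\end{equation}
This form vanishes in the background, so $W$ is gauge invariant \cite{SW}. It is built from the metric alone, so it is also unchanged by a relabeling of the particles. By (\ref{S2}) and (\ref{S3}),
\begin{equation}
W=-\frac{rv}{N(2+v^2)}\,\xi_2''+\text{terms linear in $X$ and $X'$}.
\end{equation}
Equation (\ref{jet}) then shows that $\partial_r^jW(t,r_1)$, with $j=q-2$, is a nonzero constant times $e^{\Gamma_1t}$.

It remains to pass from this derivative to $W$ itself. Let $\|\cdot\|_n$ be the norm of $C^n(I)$, and fix $\Lambda>\max_I\Gamma$. By (\ref{upper}), $\|X\|_0=O(e^{\Lambda t})$. Differentiating (\ref{master}) $n$ times in $r$ gives an equation for $\partial_r^nX$ with the same matrix $\mathcal M$ and with a source bounded by a multiple of $\|X\|_{n-1}$. By induction, $\|X\|_n$ and $\|W\|_n$ are $O(e^{\Lambda t})$ for every $n$, with the same $\Lambda$. For $n>j$, the interpolation inequality $\|W\|_j\leq{\rm const}\,\|W\|_0^{1-j/n}\|W\|_n^{j/n}$ \cite{Nirenberg} now gives
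\begin{equation}
\|W\|_0\geq{\rm const}\,\exp\Big(\frac{n\Gamma_1-j\Lambda}{n-j}\,t\Big).
\end{equation}
Since $n$ is arbitrary, we conclude that
\begin{equation}
\liminf_{t\to\infty}\frac1t\ln\max_I|W(t,r)|\geq\Gamma(r_1).
\label{lower}
\end{equation}

Equations (\ref{radial}), (\ref{upper}) and (\ref{lower}) establish our main result. {\it An Einstein cluster around a black hole has no exponentially growing radial or polar dipole perturbation, on any bounded range of radii, if and only if
\begin{equation}
r\geq6m\qquad\text{and}\qquad 4\pi\rho\leq\frac{6m^2}{r^3(r+2m)}
\label{criterion}
\end{equation}
wherever $\rho>0$. At any radius where the second inequality fails, there are data in an arbitrarily thin shell that grow at least at the rate (\ref{Gamma}), and no polar dipole perturbation grows faster than the maximum of $\Gamma$.}

The second inequality is the condition $\Delta\leq0$. We call a halo {\it admissible} if it obeys (\ref{criterion}). The growing solutions vanish inside $r_1$ at all times, so they exist whether the central object is a black hole, a naked singularity or a regular core.

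\subsection{Higher multipoles}

For general $\ell$ we work only to leading order in a short radial wavelength. The calculation also gives an independent derivation of (\ref{local}) in a different gauge. None of the later bounds relies on it.

Let $\xi\propto e^{ikr}$, with $k\to\infty$ at fixed $\ell$ and fixed frequency. Then $\delta T^{\mu\nu}\simeq-(\rho/\gamma^2)\,\partial_r\langle u^\mu u^\nu\xi\rangle$, where $u^\mu$ is the four-velocity and the average is over the directions of motion at a point. In harmonic gauge the field equations integrate to
\begin{equation}
g\,\partial_r\delta g_{\mu\nu}\simeq\frac{16\pi\rho}{\gamma^2}
\big\langle\big(u_\mu u_\nu+\tfrac12g_{\mu\nu}\big)\xi\big\rangle .
\end{equation}
The only force that survives the limit is the radial acceleration $\tfrac12g\,u^\mu u^\nu\partial_r\delta g_{\mu\nu}$. Two particles whose directions differ by an angle $\psi$ have $u\cdot\tilde u=-\gamma^2(1-v^2\cos\psi)$. Passing to coordinate time, we obtain
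\begin{equation}
D^2\xi+\kappa^2\xi=\frac{4\pi\rho f}{\gamma^4}\big\langle[2(u\cdot\tilde u)^2-1]\tilde\xi\big\rangle
=\epsilon\Omega^2\big\langle(1-4x\cos\psi+xv^2\cos2\psi)\,\tilde\xi\big\rangle ,
\end{equation}
where the average is over the second particle.

Let $\mathcal J_1$ and $\mathcal J_3$ be the spin $\ell$ generators of rotations about $\bm e_1$ and $\bm e_3$. For $\xi\propto e^{-i\nu\Omega t}$, the last equation is $Q(\nu)\xi=0$ with
\begin{equation}
Q(\nu)=(\nu-\mathcal J_3)^2-\mathcal K .
\end{equation}
Here $\mathcal K$ is an even function of $\mathcal J_1$, whose values at $|\mathcal J_1|=0,1,2,\dots$ are
\begin{equation}
\mathcal K_0=1-6x,\quad \mathcal K_1=1+\Delta,\quad
\mathcal K_2=1-6x+\epsilon\Big(1-\frac{xv^2}{2}\Big),\quad
\mathcal K_{\geq3}=1-6x+\epsilon .
\end{equation}
For the polar dipole this reproduces (\ref{local}). For the axial quadrupole it gives $(\nu^2+1-\mathcal K_1)(\nu^2+1-\mathcal K_2)=4\nu^2$. In a weak field, near $\kappa=\Omega$, the slow root is $4\nu^2\simeq\Delta(\epsilon-6x)$, which is the relation found by Pal \cite{Pal}. That root is imaginary only in the layer $6x/(1+2x)<\epsilon<6x$, with a rate of order $x^2\Omega$. The dipole is unstable for all $\epsilon>6x/(1+2x)$, with a rate of order $x\Omega$ or larger away from the threshold.

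All eigenvalues of $\mathcal K$ lie between $\mathcal K_0$ and $\mathcal K_1$. If (\ref{criterion}) holds strictly, then $0<\mathcal K<1$ for every $\ell$. Since $\mathcal K$ commutes with $e^{i\pi\mathcal J_3}$, we can restrict $Q$ to an eigenspace of that rotation. There $\mathcal J_3$ has $d$ simple eigenvalues $s$, spaced by two. The Hermitian matrix $Q(\nu)$ is positive definite at $\nu=s\pm1$ and has a negative expectation value at $\nu=s$. Its lowest eigenvalue therefore vanishes in each of the $2d$ intervals $(s-1,s)$ and $(s,s+1)$. As $\det Q$ has degree $2d$, all its roots are real. The case of equality follows by continuity. At this order, no multipole imposes a condition beyond (\ref{criterion}).

\section{The heaviest admissible halo}

Consider an admissible halo around a black hole of mass $M_0$, with its inner edge at $r_{\rm in}$. In any vacuum gap $x$ decreases and $\Delta=-6x$. Hence $x\leq1/6$ and $\Delta\leq0$ for all $r\geq r_{\rm in}$. From $rx'=x(\epsilon-1)$ and (\ref{bg}) we obtain the identities
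\begin{align}
r\frac{d}{dr}\ln\frac{m}{(1-4x)^{3/2}}&=\frac{\Delta}{1-4x},\label{mono1}\\
r\frac{d}{dr}\ln\frac{f\,(1-2x)^2}{(1-4x)^{3/2}}&=\frac{2x\Delta}{(1-2x)(1-4x)}.\label{mono2}
\end{align}
Both functions are therefore nonincreasing. The first shows that $m$ is bounded, so $x\to0$ at infinity, and that the total mass $M$ satisfies
\begin{equation}
M\leq m(r)\Big(1-\frac{4m(r)}{r}\Big)^{-3/2}\qquad\text{for all } r\geq r_{\rm in}.
\label{massr}
\end{equation}
At the edge, where $m=M_0$ and $x_{\rm in}=M_0/r_{\rm in}\leq1/6$, this gives
\begin{equation}
M\leq\frac{M_0}{(1-4x_{\rm in})^{3/2}}\leq3\sqrt3\,M_0 .
\label{mass}
\end{equation}
{\it An Einstein cluster heavier than $(3\sqrt3-1)M_0\simeq4.2M_0$ is unstable, whatever its profile.} Letting $m(r)\to0$ in (\ref{massr}) shows in addition that every cluster with no central mass is unstable, including those of Refs.\ \cite{Einstein,Lake,BH}.

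\subsection{The extremal solution}

Setting $\Delta=0$ in (\ref{mono1}) and (\ref{mono2}) solves the field equations. With $x\in(0,x_{\rm in}]$ as a parameter, the halo is described by
\begin{equation}
ds^2=-\frac{(1-4x)^{3/2}}{(1-2x)^2}\,dt^2+\frac{dr^2}{1-2x}+r^2d\sigma^2,\qquad
r=\frac{M(1-4x)^{3/2}}{x}.
\label{extremal}
\end{equation}
Inside the edge the metric is Schwarzschild with a rescaled time:
\begin{equation}
m=M_0=M(1-4x_{\rm in})^{3/2},\qquad
f=\frac{(1-4x_{\rm in})^{3/2}}{(1-2x_{\rm in})^3}\Big(1-\frac{2M_0}{r}\Big).
\end{equation}
The functions $m$, $f$ and $f'$ are continuous at the edge, so there is no thin shell. At large distances $f=1-2M/r+O(r^{-2})$, and the spacetime is asymptotically flat. For $x_{\rm in}=1/6$ it has $M=3\sqrt3M_0$.

The bound is also approached by smooth halos that satisfy (\ref{criterion}) strictly. To see this, solve
\begin{equation}
m'=\chi(r)\,\frac{6m^2}{r(r+2m)},\qquad m(6M_0)=M_0,
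\end{equation}
where $0\leq\chi<1$ is smooth and compactly supported in $r>6M_0$. Then $x$ decreases and $\Delta=6x(\chi-1)<0$. As $\chi\to1$, the solution tends to (\ref{extremal}) on bounded intervals, so its total mass tends to $3\sqrt3M_0$.

\subsection{Energy conditions}

The extremal halo has
\begin{equation}
\rho=\frac{3x^2}{2\pi r^2(1+2x)},\qquad P_r=0,\qquad P_t=\frac{x\rho}{2(1-2x)} .
\end{equation}
For this and every other admissible halo, $x\leq1/6$ gives $0\leq P_t\leq\rho/8$. The null, weak, strong and dominant energy conditions therefore hold everywhere outside the horizon.

\section{The flat rotation curve}

The orbital speed obeys $d\ln v/d\ln r=(\epsilon-1)/(2g)$. In terms of the rotation curve, (\ref{criterion}) reads
\begin{equation}
v\leq\frac12,\qquad \frac{d\ln v}{d\ln r}\leq-\frac{1-4v^4}{2(1+4v^2)} .
\end{equation}
At galactic speeds the curve must be Keplerian up to corrections of order $v^2$. {\it A cluster whose rotation curve is flat or rising at even one radius is unstable.}

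The equation of state $P_t=\omega\rho$ means $v^2=2\omega$, $x=2\omega/(1+4\omega)$ and $\epsilon=1$. For $0<\omega<1/4$, Eq.\ (\ref{Gamma}) gives
\begin{equation}
\Gamma^2=\Omega^2\,\frac{\sqrt{25+48\omega(1-4\omega)}-5}{2(1+4\omega)}>0 .
\end{equation}
For $\omega>1/8$ the cluster is radially unstable, so no positive $\omega$ is admissible. For small $\omega$ we have $\Gamma\simeq\sqrt{6/5}\,v^2/r$. With $v=220$ km/s, the $e$-folding time is about $5.5\,(r/{\rm kpc})$ Gyr. The instability is thus slow in the outer galaxy and faster toward the center.

\section{Dark matter effect on the shadow}

With an admissible halo, the only photon sphere is at $r=3M_0$. It lies in the inner vacuum, where $f=f_0(1-2M_0/r)$ for some constant $f_0$. A distant observer measures the shadow radius $R_{\rm sh}=3\sqrt3M_0/\sqrt{f_0}$.

Since $(\ln(f/g))'=2m'/w\geq0$, we have $f_0\leq1$. On the other hand, the function inside the logarithm in (\ref{mono2}) does not increase and tends to $1$. It is therefore at least $1$ at the edge, which means $f_0\geq(1-4x_{\rm in})^{3/2}/(1-2x_{\rm in})^3$. This lower bound decreases with $x_{\rm in}$, so
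\begin{equation}
1\leq\frac{R_{\rm sh}}{3\sqrt3M_0}\leq\frac{(1-2x_{\rm in})^{3/2}}{(1-4x_{\rm in})^{3/4}}
\leq\Big(\frac43\Big)^{3/4}\simeq1.24 .
\label{shadow}
\end{equation}
The solution (\ref{extremal}) attains the middle bound, and for $x_{\rm in}=1/6$ it attains the last one as well. If the edge is far from the black hole, the relative enlargement is at most $3(M_0/r_{\rm in})^2$ to leading order, for any admissible profile.

\section{Dark matter near the S2 star orbit}

In a weak field, (\ref{Gamma}) reduces to
\begin{equation}
\Gamma^2\simeq\frac{6\,\Omega^2\,(m'-6x^2)}{4+\epsilon}.
\label{weak}
\end{equation}
The two solutions of Ref.\ \cite{Jusufi} have $m=M_0+\mathcal Cr(1-2M_0/r)^n$, with $n=1,2$ and $\mathcal C=2\omega/(1+4\omega)$. For $r\gg M_0$, both give $m'\simeq\mathcal C$ and $x\simeq\mathcal C+M_0/r$. For small $\omega$ they are therefore unstable from $r\simeq M_0\sqrt{6/\mathcal C}$ to the outer boundary. The way the halo is terminated does not matter, because (\ref{master}) involves only smaller radii.

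In the range $M_0\ll r\ll M_0/\mathcal C$, Eq.\ (\ref{weak}) becomes $\Gamma^2\simeq(3M_0/2r^3)(\mathcal C-6M_0^2/r^2)$. Its maximum is
\begin{equation}
\Gamma_{\max}\simeq\frac{\sqrt6}{M_0}\Big(\frac{\mathcal C}{10}\Big)^{5/4}
\qquad\text{at}\qquad r\simeq M_0\sqrt{\frac{10}{\mathcal C}} .
\end{equation}
We take the values used in Ref.\ \cite{Jusufi}, namely $M_0=4.1\times10^6M_\odot$, which is $20.2$ s in our units, and $v=220$ km/s, which gives $\mathcal C=5.4\times10^{-7}$. Then
\begin{equation}
\Gamma_{\max}^{-1}\simeq320\ \text{yr}\qquad\text{at}\qquad
r\simeq4.3\times10^3M_0\simeq170\ \text{AU}.
\end{equation}
The S2 star, whose pericenter is at about $120$ AU \cite{GRAVITY}, crosses this radius on every orbit. For $\omega=10^{-7}$ the time is about $1100$ years. Thus, even when the orbit of S2 is stable in the fixed metric, the halo that produces the metric is unstable on a time far shorter than the age of the galaxy.

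The Hernquist halos of Refs.\ \cite{Cardoso,Shen,Toshmatov} behave in the same way. For a halo of mass $M_h$ and scale $r_h$, the cusp has $m'\simeq2M_hr/r_h^2$. Where the black hole dominates the mass, $\Gamma^2\simeq3M_hM_0/(r_h^2r^2)-9M_0^3/r^5$. This peaks at $r^3=15M_0^2r_h^2/(2M_h)$, where $\Gamma^2=27M_0^3/(2r^5)$. For $M_h=10^{12}M_\odot$ and $r_h=20$ kpc, the $e$-folding time is about $7\times10^7$ years at $r\simeq0.13$ pc.

\section{Conclusions}

We have reduced the polar dipole perturbations of an arbitrary Einstein cluster to the evolution equation (\ref{master}) and found its exact growth rate. Together with the radial condition, this gives the criterion (\ref{criterion}), the mass bound $M\leq3\sqrt3M_0$ and the shadow bound (\ref{shadow}). The solution (\ref{extremal}) attains both bounds, needs no thin shell and satisfies all the energy conditions. In contrast, every cluster with a flat rotation curve is unstable, as is every cluster that outweighs its black hole by a galactic factor. The energy conditions and the stability of single orbits do not detect this instability.

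The instability and the two bounds hold regardless of the other multipoles. The converse is more limited. We have excluded exponential growth of admissible halos in the radial and polar dipole sectors, but we treated the remaining sectors only at short wavelength. Global modes with $\ell\geq2$ could therefore lower the maximal mass further.

Our analysis is also linear, and it concerns collisionless particles whose unperturbed orbits are exactly circular. It does not constrain halos with a radial velocity dispersion. The instability may well saturate by producing such a dispersion, with little change in the density. Finding how much dispersion is needed would identify the static solutions that can replace the Einstein cluster as a model of a galaxy.

\end{document}
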